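\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,latexsym}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rk}{Remark}[section]
\newtheorem{df}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs of the weak continuity of Schr\"odinger's functional equation and of its zero noise limit to moment measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mikami's theorem that the solution of Schr\"odinger's functional equation depends continuously on the kernel and, in the weak topology, on the marginals.
The product structure of a solution is expressed as a symmetry of one finite measure, and this symmetry survives weak limits.
The proof works on every complete separable metric space and includes uniqueness.
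We also give a short proof of his construction of moment measures by a zero noise limit, with weak convergence improved to convergence in $L^1$.
\end{abstract}

\section{Introduction}

E. Schr\"odinger \cite{S} asked for the most likely evolution of a cloud of independent particles whose distribution is observed at two times.
The question leads to a pair of equations for two unknown measures, which was studied by Fortet \cite{Fo}, Beurling \cite{B} and Jamison \cite{J}.
Its connections with optimal transportation are surveyed in \cite{Leo}.

We recall the equation.
Let $S$ be a complete separable metric space, let ${\cal P}(S)$ be the set of its Borel probability measures, and let $q\in C(S\times S;(0,\infty))$.
For $\mu_1,\mu_2\in{\cal P}(S)$, write $\Pi(\mu_1,\mu_2)$ for the set of probability measures on $S\times S$ with these marginals.
A pair of $\sigma$-finite Borel measures $\nu_1,\nu_2$ solves Schr\"odinger's functional equation for $(q,\mu_1,\mu_2)$ if
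\begin{equation}\label{eq}
\pi(dxdy):=q(x,y)\nu_1(dx)\nu_2(dy)\in\Pi(\mu_1,\mu_2).
\end{equation}
For a solution, put
\begin{equation}\label{u}
u_i(x_i):=\log\int_S q(x_1,x_2)\nu_j(dx_j)\in(-\infty,\infty],\qquad \{i,j\}=\{1,2\}.
\end{equation}
Then $\mu_i=e^{u_i}\nu_i$. Hence $u_i$ is finite $\nu_i$-a.e., and
\begin{equation}\label{dens}
\nu_i=e^{-u_i}\mu_i,\qquad \pi(dxdy)=q(x,y)e^{-u_1(x)-u_2(y)}\mu_1(dx)\mu_2(dy).
\end{equation}
A solution exists, and it is unique up to the change $(\nu_1,\nu_2)\mapsto(C\nu_1,C^{-1}\nu_2)$.
These facts are classical when $S$ is $\sigma$-compact \cite{J}, and we reprove them in Lemma \ref{unique} and Remark \ref{exist}.

Continuing his work \cite{M1} on the strong topology, Mikami \cite[Theorem 2.1]{M2} proved that the solution is continuous in $(q,\mu_1,\mu_2)$ when ${\cal P}(S)$ carries the weak topology and $S$ is complete and $\sigma$-compact.
The point is to show that $q^{-1}\pi$ is a product measure for each weak limit $\pi$ of solutions.
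He multiplies by compactly supported cutoffs, bounds the resulting masses from both sides, extracts a diagonal subsequence and glues the local limits. Uniqueness is quoted.
Ghosal, Nutz and Bernton \cite{GNB} proved weak stability on spaces where measures can be differentiated.
They first show that a limit is absolutely continuous, and then recover the cyclical invariance of its density by shrinking balls.
Nutz and Wiesel \cite{NW} treat general Polish spaces under an $L^1$ bound on the potentials, by building a compactness theory for the potentials.
Quantitative estimates under growth and integrability conditions are in \cite{EN}.

We keep the outline of \cite{M2,GNB}, namely tightness, identification of the limit and uniqueness, and we reduce the identification to one passage to the limit.
Take two independent samples from $\pi$, exchange their second coordinates, and attach to this move the acceptance probability $w$ of Metropolis et al.\ \cite{Met}.
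Then $q^{-1}\pi$ is a product measure exactly when $w\cdot(\pi\times\pi)$ is invariant under the exchange.
Since $w$ is bounded and continuous, this condition is weakly closed.
No cutoff, a priori estimate, diagonal argument or differentiation of measures is needed.
The exchange identity itself is the two point case of the cyclical invariance of \cite{BGN,GNB}, and its form for rectangles occurs in \cite{M2,GNB}.
What we add is the bounded weight.

The second theorem of \cite{M2} concerns the following notion (see \cite{CK,Sa}).

\begin{df}
The moment measure of a convex function $v:\R^d\to\R\cup\{\infty\}$ is the image of $e^{-v(x)}dx$ under the gradient $Dv$.
\end{df}

For $\eps>0$ and $P_0,P_1\in{\cal P}(\R^d)$, let $V_\eps(P_0,P_1)$ be the infimum of $E\int_0^1|\gamma(t)|^2dt/(2\eps)$ over the weak solutions of $dX=\gamma\,dt+\sqrt\eps\,dW$ such that $X(0)$ and $X(1)$ have laws $P_0$ and $P_1$.
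Here $W$ is a Brownian motion and $\gamma$ is progressively measurable.
Let $H$ denote relative entropy, and put
$$g_\eps(x,y):=(2\pi\eps)^{-d/2}\exp\Bigl(-\frac{|x-y|^2}{2\eps}\Bigr).$$
The only fact on $V_\eps$ that we use is its classical static form (see \cite{DP,Fol,Leo}):
\begin{equation}\label{static}
V_\eps(P_0,P_1)=\inf\bigl\{H(\pi\,|\,P_0(dx)g_\eps(x,y)dy):\pi\in\Pi(P_0,P_1)\bigr\}.
\end{equation}
Let $B_r:=\{x\in\R^d:|x|\le r\}$, with volume $|B_r|$. Write ${\cal S}(P):=\int p\log p\,dx$ for $P=p(x)dx$, and set
\begin{equation}\label{Psi}
\Psi_{\eps,r}(P_1):=\inf\Bigl\{{\cal S}(P)-\eps V_\eps(P,P_1)+\frac12\int|x|^2P(dx):P=p(x)dx\in{\cal P}(B_r)\Bigr\}.
\end{equation}
Mikami \cite[Theorem 2.2]{M2} showed that, along a subsequence as $\eps\to0$, the minimizers converge weakly to a measure $e^{-v}dx$ such that $P_1$ is the moment measure of $v$.
His proof truncates the potentials, takes limits of their sublevel sets and removes the truncation through several iterated limits.
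We instead take the limit of the densities, which are uniformly bounded and log-concave, and identify the transport map by one inequality for a Laplace transform.

Several ingredients of this second proof are borrowed.
The double minimization in Lemma \ref{min} is the positive noise version of arguments of Cordero-Erausquin and Klartag \cite{CK} and Santambrogio \cite{Sa}.
The compactness of log-concave densities is well known (compare \cite{CS}).
That a differentiable limit of logarithmic Laplace transforms forces concentration is a standard principle of large deviations \cite{E}.

Section 2 contains the statements, section 3 the lemmas, and section 4 the proofs of the theorems.

\section{Main result}

We use the following assumptions.

\medskip\noindent
(A1) $S$ is a complete separable metric space.

\noindent
(A2) $q,q_n\in C(S\times S;(0,\infty))$, and $q_n\to q$ uniformly on compact sets.

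\noindent
(A3) $\mu_i,\mu_{i,n}\in{\cal P}(S)$, and $\mu_{1,n}\times\mu_{2,n}\to\mu_1\times\mu_2$ weakly.

\medskip\noindent
The symbol $C_0$ denotes continuous functions with compact support.
For $\varphi\in C_0(S;[0,1])$, the truncated potentials are
$$u_{i|\varphi}(x_i):=\log\int_S q(x_1,x_2)\varphi(x_j)\nu_j(dx_j),\qquad\{i,j\}=\{1,2\}.$$
We write $\nu_{i,n}$, $\pi_n$ and $u_{i|\varphi,n}$ for the objects attached to $(q_n,\mu_{1,n},\mu_{2,n})$.

\begin{thm}\label{T1}
Under (A1)--(A3), the following hold as $n\to\infty$.

\noindent
(i) $\pi_n\to\pi$ weakly.

\noindent
(ii) For every $f\in C_0(S\times S)$,
$$\int f(x,y)\nu_{1,n}(dx)\nu_{2,n}(dy)\to\int f(x,y)\nu_1(dx)\nu_2(dy).$$
(iii) If $\varphi\in C_0(S;[0,1])$, $\int\varphi\,d\mu_i>0$ and $x_{i,n}\to x_i$ for $i=1,2$, then
$$u_{1|\varphi,n}(x_{1,n})+u_{2|\varphi,n}(x_{2,n})\to u_{1|\varphi}(x_1)+u_{2|\varphi}(x_2).$$
\end{thm}

\begin{rk}
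{\rm This contains \cite[Theorem 2.1]{M2}.
Indeed, a $\sigma$-compact metric space is separable.
The cutoffs $\varphi_m$ of that paper equal $1$ on compact sets increasing to $S$, so $\int\varphi_md\mu_i>0$ for all large $m$.}
\end{rk}

The next theorem is \cite[Theorem 2.2]{M2}, with $L^1$ convergence in place of weak convergence in (ii).

\begin{thm}\label{T2}
Let $r>0$, and let $P_1=p_1(y)dy\in{\cal P}(\R^d)$ have a finite second moment and finite ${\cal S}(P_1)$.

\noindent
(i) For every $\eps>0$, the infimum (\ref{Psi}) is attained. Every minimizer $P_\eps$ has the density
\begin{equation}\label{gibbs}
p_\eps(x)=\frac1{C_\eps}I_{B_r}(x)\exp\Bigl(-\eps u_1(x)-\frac12|x|^2\Bigr),
\end{equation}
where $u_1$ is the function (\ref{u}) for $(g_\eps,P_\eps,P_1)$ and $C_\eps$ normalizes the mass.

\noindent
(ii) For any $\eps_n\to0$ and any choice of minimizers, a subsequence of $p_{\eps_n}$ converges in $L^1(\R^d)$ to a probability density $p_0$ such that $-\log p_0$ is convex and has moment measure $P_1$.

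\noindent
(iii) If $P_1$ has compact support, the convergence in (ii) is also uniform.
\end{thm}

\section{Lemmas}

\subsection{Lemmas for the proof of Theorem \ref{T1}}

We assume (A1) and (A2) in this subsection.

\begin{lm}\label{closed}
Let $\pi_n\to\pi$ weakly in ${\cal P}(S\times S)$.
If each $\rho_n:=q_n^{-1}\pi_n$ is a product of two $\sigma$-finite measures, then so is $\rho:=q^{-1}\pi$.
\end{lm}
(Proof) On $(S\times S)^2$ define
$$T(x,y,x',y'):=(x,y',x',y),\qquad Q(x,y,x',y'):=q(x,y)q(x',y'),$$
$$w:=\min\Bigl(1,\frac{Q\circ T}{Q}\Bigr),$$
and define $Q_n,w_n$ from $q_n$ in the same way. The measure
$$w_n\cdot(\pi_n\times\pi_n)=\min(Q_n,Q_n\circ T)\cdot(\rho_n\times\rho_n)$$
is $T$-invariant, because both factors on the right are.
The measures $\pi_n\times\pi_n$ converge weakly to $\pi\times\pi$ and so are tight.
Also $0<w_n\le1$, and $w_n$ converges uniformly on compact sets to the continuous function $w$.
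Hence the left side converges weakly to
$$w\cdot(\pi\times\pi)=\min(Q,Q\circ T)\cdot(\rho\times\rho).$$
This limit is $T$-invariant, since $T$ is continuous.
Dividing by the positive $T$-invariant function $\min(Q,Q\circ T)$, we find that $\rho\times\rho$ is $T$-invariant.

Choose a compact $K\subset S$ with $\pi(K\times K)>0$, so that $0<\rho(K\times K)<\infty$.
For Borel sets $A,B\subset S$, the invariance applied to $A\times B\times K\times K$ reads
$$\rho(A\times B)\,\rho(K\times K)=\rho(A\times K)\,\rho(K\times B).$$
The measures $\rho(\cdot\times K)$ and $\rho(K\times\cdot)$ are $\sigma$-finite: they are finite on compact sets and, like the marginals of $\pi$, are carried by $\sigma$-compact sets.
Thus $\rho$ is their product divided by $\rho(K\times K)$. $\Box$

\medskip
The next lemma is known (see \cite{B,J} and also \cite{N}).
We prove it by the usual device of a bounded increasing test function, so that no integrability is required.

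\begin{lm}\label{unique}
The measure $\pi$ in (\ref{eq}), and hence $\nu_1\times\nu_2=q^{-1}\pi$, is determined by $(q,\mu_1,\mu_2)$.
\end{lm}
(Proof) Let $\pi,\pi'$ come from two solutions. By (\ref{dens}), $\pi'=e^{a(x)-b(y)}\pi$ for some real Borel functions $a,b$.
Since $\pi$ and $\pi'$ have the same marginals,
\begin{align*}
0&=\int\bigl(\arctan a(x)-\arctan b(y)\bigr)\,d(\pi'-\pi)\\
&=\int\bigl(\arctan a(x)-\arctan b(y)\bigr)\bigl(e^{a(x)-b(y)}-1\bigr)\,d\pi.
\end{align*}
The last integrand vanishes where $a(x)=b(y)$ and is positive elsewhere.
Hence $a(x)=b(y)$ $\pi$-a.e., and $\pi'=\pi$. $\Box$

\begin{rk}\label{exist}
{\rm As in \cite{GNB}, existence follows by approximation.
If $\mu_1,\mu_2$ have finite supports, minimize $\sum\pi(x,y)\log(\pi(x,y)/q(x,y))$ over $\Pi(\mu_1,\mu_2)$.
The minimizer is positive on the product of the supports, because $t\log t$ has slope $-\infty$ at $0$.
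Lagrange's rule then gives (\ref{eq}).
General marginals are weak limits of finitely supported ones.
The corresponding measures $\pi_n$ are tight, and by Lemma \ref{closed} any limit point satisfies (\ref{eq}).}
\end{rk}

\subsection{Lemmas for the proof of Theorem \ref{T2}}

Let $r$ and $P_1$ be as in Theorem \ref{T2}, fix $\eps>0$, and put
$$m:=\int|y|P_1(dy),\qquad c_\eps:=\frac12\int|y|^2P_1(dy)+\eps{\cal S}(P_1)+\frac{\eps d}2\log(2\pi\eps).$$
Let $L$ be the set of $r$-Lipschitz functions $\psi$ on $\R^d$ with $\int\psi\,dP_1=0$. For $\psi\in L$ define
$$\psi^\eps(x):=\eps\log\int\exp\Bigl(\frac{\langle x,y\rangle-\psi(y)}\eps\Bigr)P_1(dy)\in(-\infty,\infty].$$
This function is convex by H\"older's inequality, and Jensen's inequality gives
\begin{equation}\label{lower}
\psi^\eps\ge-rm\quad\mbox{on }B_r.
\end{equation}
Wherever $\psi^\eps(x)<\infty$, we have a probability measure
$$k_\psi(x,dy):=\exp\Bigl(\frac{\langle x,y\rangle-\psi(y)-\psi^\eps(x)}\eps\Bigr)P_1(dy).$$
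We first derive the duality formula for $V_\eps$ in the form we need.

\begin{lm}\label{dual}
For every $P\in{\cal P}(B_r)$,
\begin{equation}\label{duality}
-\eps V_\eps(P,P_1)+\frac12\int|x|^2P(dx)+c_\eps=\min_{\psi\in L}\int\psi^\eps dP<\infty.
\end{equation}
The minimum is attained at a function $\psi_P$ such that $P(dx)k_{\psi_P}(x,dy)\in\Pi(P,P_1)$ and
$\psi_P^\eps=\eps u_1+\frac12|x|^2+\mbox{\rm const}$, where $u_1$ is attached to $(g_\eps,P,P_1)$.
\end{lm}
(Proof) Let $\psi\in L$ with $\int\psi^\eps dP<\infty$, and put $\pi_\psi:=P(dx)k_\psi(x,dy)$.
The logarithm of the density of $\pi_\psi$ with respect to $P(dx)g_\eps(x,y)dy$, multiplied by $\eps$, equals
$$\frac12|x|^2-\psi^\eps(x)+\frac12|y|^2-\psi(y)+\eps\log p_1(y)+\frac{\eps d}2\log(2\pi\eps).$$
Each term is integrable under every $\pi\in\Pi(P,P_1)$. Hence, for such $\pi$,
$$\eps H(\pi\,|\,P(dx)g_\eps(x,y)dy)=\eps H(\pi|\pi_\psi)+\frac12\int|x|^2P(dx)-\int\psi^\eps dP+c_\eps,$$
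both sides being infinite unless $\pi\ll P\times P_1$.
By (\ref{static}), the left side of (\ref{duality}) is at most $\int\psi^\eps dP$, with equality if $\pi_\psi\in\Pi(P,P_1)$.

It remains to find such a $\psi$.
Take a solution of (\ref{eq}) for $(g_\eps,P,P_1)$ and put
$$\psi(y):=\eps u_2(y)+\frac12|y|^2=\eps\log\int(2\pi\eps)^{-d/2}\exp\Bigl(\frac{\langle x,y\rangle-|x|^2/2}\eps\Bigr)\nu_1(dx).$$
As $\nu_1$ is carried by $B_r$, we have $\psi(y)\le\psi(y')+r|y-y'|$ for all $y,y'$.
Since $\psi$ is finite $P_1$-a.e., it is finite everywhere and $r$-Lipschitz.
Rescaling $(\nu_1,\nu_2)$ makes $\psi\in L$.
By (\ref{dens}), $\psi^\eps=\eps u_1+\frac12|x|^2+\frac{\eps d}2\log(2\pi\eps)$, and $\pi_\psi$ is the measure $\pi$ of (\ref{eq}).
Finally, let $G:=d\pi/d(P\times P_1)$. Since $G\log G\ge-1/e$, the negative part $(\log G)^-$ is $\pi$-integrable. Thus
$$\psi^\eps(x)=\langle x,y\rangle-\psi(y)-\eps\log G\le r|y|+|\psi(y)|+\eps(\log G)^-\qquad\pi\mbox{-a.e.}$$
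shows that $\int\psi^\eps dP<\infty$. $\Box$

\begin{lm}\label{min}
The infimum (\ref{Psi}) is attained.
Every minimizer $P$ has a density proportional to $I_{B_r}\exp(-\psi_P^\eps)$, and this density is at most $M:=e^{2rm}/|B_r|$.
\end{lm}
(Proof) For $\psi\in L$ put $Z(\psi):=\int_{B_r}\exp(-\psi^\eps)dx$.
Every $\psi\in L$ satisfies $|\psi(y)|\le r(|y|+m)$.
By the Arzel\`a--Ascoli theorem and dominated convergence, each sequence in $L$ therefore has a subsequence converging pointwise to an element of $L$.
If $\psi_n\to\psi$ pointwise, Fatou's lemma gives $\liminf\psi_n^\eps\ge\psi^\eps$.
By (\ref{lower}) and Fatou's lemma again, $\limsup Z(\psi_n)\le Z(\psi)$.
So $Z$ attains its maximum $Z_*$ on $L$.
The choice $\psi(y)=r|y|-rm$ has $\psi^\eps\le rm$ on $B_r$, whence
\begin{equation}\label{Z}
Z_*\ge e^{-rm}|B_r|.
\end{equation}

When $Z(\psi)>0$, let $P^\psi:=Z(\psi)^{-1}I_{B_r}\exp(-\psi^\eps)dx$. For $P=p(x)dx\in{\cal P}(B_r)$,
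$${\cal S}(P)+\int\psi^\eps dP=H(P|P^\psi)-\log Z(\psi).$$
When $Z(\psi)=0$, we have $\int\psi^\eps dP=\infty$.
By Lemma \ref{dual}, the functional in (\ref{Psi}) thus equals
$$\min_{\psi\in L,\ Z(\psi)>0}\bigl\{H(P|P^\psi)-\log Z(\psi)\bigr\}-c_\eps,$$
and the minimum is attained at $\psi_P$.
This expression is at least $-\log Z_*-c_\eps$, with equality for $P=P^\psi$ if $Z(\psi)=Z_*$.
Conversely, equality forces $P=P^{\psi_P}$ and $Z(\psi_P)=Z_*$.
The bound on the density now follows from (\ref{lower}) and (\ref{Z}). $\Box$

\begin{lm}\label{compact}
The log-concave functions $p:\R^d\to[0,M]$ that vanish outside $B_r$ form a relatively compact subset of $L^1(\R^d)$.
\end{lm}
(Proof) Let $h\ne0$. A line parallel to $h$ meets $\{p>\lambda\}$ in a bounded interval, which differs from its translate by $h$ in a set of length at most $2|h|$.
Integrating over $\lambda\in(0,M)$ and over the lines that meet $B_r$, we get
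$$\int|p(x+h)-p(x)|dx\le2M(2r)^{d-1}|h|.$$
The Kolmogorov--Riesz compactness criterion \cite[Theorem 4.26]{Br} applies. $\Box$

\section{Proof of main results}

(Proof of Theorem \ref{T1})
The marginals of $\pi_n$ converge weakly, so $\{\pi_n\}$ is tight.
Every limit point has marginals $\mu_1,\mu_2$, satisfies (\ref{eq}) by Lemma \ref{closed}, and so equals $\pi$ by Lemma \ref{unique}.
Prohorov's theorem gives (i).

By (i), $\int F_nd\pi_n\to\int Fd\pi$ whenever $F_n\to F$ uniformly and $F$ is bounded and continuous.
The choice $F_n=f/q_n$ proves (ii). For (iii), choose
$$F_n(x,y)=\frac{q_n(x_{1,n},y)\,q_n(x,x_{2,n})}{q_n(x,y)}\,\varphi(x)\varphi(y),$$
which converges uniformly by (A2), because $\varphi$ has compact support.
Then $\int F_nd\pi_n=\exp(u_{1|\varphi,n}(x_{1,n})+u_{2|\varphi,n}(x_{2,n}))$.
The limit is $\exp(u_{1|\varphi}(x_1)+u_{2|\varphi}(x_2))$, which is positive since $\int\varphi\,d\mu_i>0$.
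Take logarithms. $\Box$

\medskip
The idea of the second proof is that the logarithmic Laplace transform of $k_\psi(x,\cdot)$ is a difference quotient of the convex function $\psi^\eps$.
As $\eps\to0$, the kernel must therefore concentrate at the gradient of the limiting function.

\medskip\noindent
(Proof of Theorem \ref{T2})
Part (i) follows from Lemmas \ref{dual} and \ref{min}.

We prove (ii). For the minimizer $P=P_{\eps_n}$, write $\Lambda_n:=\psi_P^{\eps_n}$ and $k_n:=k_{\psi_P}$, and put $v_n:=-\log p_{\eps_n}$.
By Lemma \ref{min}, $v_n$ equals $\Lambda_n$ plus a constant on $B_r$ and equals $\infty$ elsewhere.
In particular it is convex, and $v_n\ge-\log M$.
By Lemma \ref{compact}, we may pass to a subsequence along which $p_{\eps_n}$ converges in $L^1$ and a.e. Define
$$v:=\limsup_{n\to\infty}v_n,\qquad p_0:=e^{-v}=\liminf_{n\to\infty}p_{\eps_n}.$$
Then $v$ is convex, and $p_0$ is a version of the limiting probability density.

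The convex set $\{v<\infty\}$ has a Lebesgue null boundary, and $v$ is differentiable a.e.\ in its interior \cite[Theorem 25.5]{R}.
So at almost every $x$ with $p_0(x)>0$, the function $v$ is differentiable and $v_n(x)\to v(x)$.
Fix such an $x$. For $z\in\R^d$, $t>0$ and $n$ so large that $\eps_n\le t$ and $v_n(x)<\infty$, convexity gives
\begin{align*}
\log\int e^{\langle z,y\rangle}k_n(x,dy)&=\frac{\Lambda_n(x+\eps_nz)-\Lambda_n(x)}{\eps_n}\\
&\le\frac{\Lambda_n(x+tz)-\Lambda_n(x)}t\le\frac{v_n(x+tz)-v_n(x)}t.
\end{align*}
Letting $n\to\infty$ and then $t\downarrow0$, we obtain
$$\limsup_{n\to\infty}\int e^{\langle z,y-Dv(x)\rangle}k_n(x,dy)\le1.$$
Sum this over the coordinate vectors $z=\pm e_1,\dots,\pm e_d$ and use $e^s+e^{-s}\ge2+s^2$. The result is
$$\int|y-Dv(x)|^2k_n(x,dy)\to0.$$
The second marginal of $p_{\eps_n}(x)dx\,k_n(x,dy)$ is $P_1$, by Lemma \ref{dual}.
Hence, for every bounded continuous $f$, bounded convergence on $B_r$ yields
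$$\int f\,dP_1=\int p_{\eps_n}(x)\Bigl(\int f(y)k_n(x,dy)\Bigr)dx\to\int f(Dv(x))e^{-v(x)}dx.$$
Thus $P_1$ is the moment measure of $v=-\log p_0$.

For (iii), suppose that $P_1$ is carried by $B_R$.
Then $\Lambda_n$ is finite and $R$-Lipschitz, so $p_{\eps_n}$ is $MR$-Lipschitz on $B_r$.
These functions converge on a dense subset of $B_r$, and therefore uniformly on $B_r$.
Their limit is $p_0$, and they all vanish outside $B_r$. $\Box$

\end{document}
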